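\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\var}{var}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Resonance Bands of Convex Obstacles]{Resonance Bands of Convex
Obstacles via Temple's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jin's theorem that the Neumann and Robin resonances
of a smooth strictly convex obstacle with pinched curvature lie in cubic
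bands. The complex scaled Laplacian is close, in the norm resolvent sense, to
an almost normal operator, whose spectrum is located by Temple's inequality.
No microlocal analysis and no Grushin problem is used. The same comparison
gives Weyl's law in each band, with the optimal remainder $O(r^{n-5/3})$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
\label{sec:intro}

This paper gives an elementary proof that the resonances of a strictly convex
obstacle with pinched curvature form bands near the real axis, and counts the
resonances in each band. The boundary condition is $\partial_\nu u+\eta u=0$,
where $\nu$ is the unit normal pointing out of the obstacle and $\eta$ is any
smooth real function on the boundary.

Let $\mathcal O\subset\mathbb R^n$, $n\geqslant2$, be a bounded convex open
set with smooth boundary $Y$. Denote by $q_-$ and $q_+$ the minimum and the
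maximum of the second fundamental form of $Y$ on unit tangent vectors. We
assume $q_->0$ and put
\begin{equation*}
\kappa=2^{-1/3}\cos(\pi/6)\,q_-^{2/3},\qquad
K=2^{-1/3}\cos(\pi/6)\,q_+^{2/3}.
\end{equation*}
The resolvent $R(\lambda)=(-\Delta-\lambda^2)^{-1}$ of the exterior problem
continues meromorphically from $\Im\lambda>0$ as an operator
$L^2_{\rm comp}\to L^2_{\rm loc}$, with polar parts of finite rank; see
\cite[Chapter 4]{DZ}. We only need the continuation to $\Re\lambda>0$ across
the positive axis. Its poles are the resonances, and the multiplicity
$m_{\mathcal O}(\lambda)$ is the rank of the residue of $2\lambda R(\lambda)$.

Let $-\zeta_1'>-\zeta_2'>\cdots$ be the zeros of $\Ai'$, and set
$\zeta_0'=0$. The following is the main theorem of Jin \cite{J2}.

\begin{thm}
\label{thm:bands}
Assume that for some $j_0\geqslant1$,
\begin{equation}
\label{pinch}
q_+/q_-<(\zeta'_{j_0+1}/\zeta'_{j_0})^{3/2}.
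\end{equation}
Then there is $C>0$ such that, for $0\leqslant j\leqslant j_0$, no resonance
satisfies
\begin{equation}
\label{free}
\Re\lambda\geqslant C,\qquad
K\zeta_j'(\Re\lambda)^{1/3}+C\leqslant-\Im\lambda
\leqslant\kappa\zeta_{j+1}'(\Re\lambda)^{1/3}-C.
\end{equation}
\end{thm}

For the Dirichlet condition this is due to Sj\"ostrand--Zworski \cite{SZ3}.
Both papers also give a Weyl law in each band, stated in \cite{J2} with
remainder $o(r^{n-1})$. Our argument gains a power of $r$.

\begin{thm}
\label{thm:weyl}
Assume \eqref{pinch} and let $C$ be as in Theorem \ref{thm:bands}. For
$1\leqslant j\leqslant j_0$,
\begin{multline*}
\sum\big\{m_{\mathcal O}(\lambda):1\leqslant|\lambda|\leqslant r,\ \
\kappa\zeta_j'(\Re\lambda)^{1/3}-C<-\Im\lambda
<K\zeta_j'(\Re\lambda)^{1/3}+C\big\}\\
=c_Yr^{n-1}+O(r^{n-5/3}),
\end{multline*}
where $c_Y=(2\pi)^{1-n}\vol(B^{n-1}(0,1))\vol(Y)$.
\end{thm}

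The condition $|\lambda|\geqslant1$ only keeps us away from the origin, and
discards finitely many resonances (see \cite{V1}, \cite{V2} for even $n$). We
have not seen the remainder $O(r^{n-5/3})$ in the literature. It cannot be
improved even for the ball, as we note at the end of the paper.

The subject goes back to Watson's study of the sphere \cite{W}. Cubic
resonance-free regions were obtained by Bardos--Lebeau--Rauch \cite{BLR} for
analytic obstacles, by Harg\'e--Lebeau \cite{HL} and Sj\"ostrand--Zworski
\cite{SZ2} for smooth ones, and by Jin \cite{J1} for the Robin condition. See
Galkowski \cite{G} for related results on transmission problems. The only
proofs of the band structure known to us are those of \cite{SZ3} and
\cite{J2}. They invert a Grushin problem in an operator-valued second
microlocal calculus attached to the glancing hypersurface, and apply the sharp
G{\aa}rding inequality to the resulting operator on the boundary.

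\subsection*{Outline of the proof}
From the earlier work we keep complex scaling up to the boundary \cite{SZ1},
the scaling factor $\omega=e^{i\pi/3}$ of \cite{HL}, which produces a
self-adjoint Airy operator, and the treatment of the Robin condition as a
perturbation of the Neumann condition \cite{J1}, \cite{J2}. No result of these
papers is assumed. Apart from the continuation of $R(\lambda)$, Theorem
\ref{thm:bands} needs only textbook functional analysis and the $H^2$ estimate
for the Laplacian on $Y$.

In Section \ref{sec:prelim} we identify the resonances of size about $1/h$ with
eigenvalues of an operator $\mathcal P$, and prove an energy estimate for it.

In Section \ref{sec:model} we introduce a model $T=\Lambda-\omega A$. Here
$\Lambda$ and $A$ are self-adjoint, their commutator has size $h^{1/3}$, and
\eqref{pinch} opens gaps in the spectrum of $A$. In an eigenstate of $T$, the
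mean of $A$ is given by the imaginary part of the eigenvalue, and the variance
of $A$ is $O(h^{1/3})$. By the inequality of Temple \cite{Te} and Kato
\cite{K1}, the mean can enter a gap only by a multiple of the variance. An
error $O(h^{1/3})$ is exactly the constant $C$ in \eqref{free}.

In Section \ref{sec:compare} we show that the resolvents of $\mathcal P$ and
$T$ differ by $O(h^{1/3})$. We do so by subtracting their sesquilinear forms,
a device familiar from the study of thin domains; see for instance \cite{FS}.

Section \ref{sec:proof} proves the two theorems. For the Weyl law we deform the
operator to one with separated variables and control the change in the number
of eigenvalues by a finite rank determinant, in the spirit of Markus--Matsaev
\cite{MM} and Sj\"ostrand \cite{S}.

\section{Preliminaries and reduction to an eigenvalue problem}
\label{sec:prelim}

Throughout, $\nabla$, $\Div$ and $\Delta_Y$ act on $Y$, and inner products are
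linear in the first argument. Note that $\omega^{-2}=-\omega$.

\subsection{Complex scaling}
Let $S=d\nu$ be the shape operator of $Y$, so that
$q_-\leqslant S\leqslant q_+$. We parametrize the exterior of $\mathcal O$ by
$y+x\nu(y)$, $(x,y)\in\mathbb R_+\times Y$. With $J=\det(1+xS)$ and
$G(x)=(1+xS)^{-2}$, the volume element is $J\,dx\,dy$ and
$\Delta=J^{-1}(\partial_xJ\partial_x+\Div JG\nabla)$. Hence
\begin{equation*}
J^{1/2}(-\Delta)J^{-1/2}=-\partial_x^2-\Div G\nabla+V,\qquad
V=J^{-1/2}(\partial_x^2+\Div G\nabla)(J^{1/2}),
\end{equation*}
and the boundary condition becomes $\partial_xu=ku$, with
$k=\frac12\tr S-\eta$. The functions $G$ and $V$ are rational in $x$ and are
$O((1+|x|)^{-2})$ for $\Re x\geqslant0$.

For $\sigma>0$, conjugation by the unitary dilation
$U_\sigma u(x,y)=\sigma^{1/2}u(\sigma x,y)$ gives the operator
$-\Delta_\sigma$ on $L^2=L^2(\mathbb R_+\times Y)$ associated with the form
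\begin{equation*}
e_\sigma(u,v)=\sigma^{-2}\langle\partial_xu,\partial_xv\rangle
+\langle G(\sigma x)\nabla u,\nabla v\rangle+\langle V(\sigma x)u,v\rangle
+\sigma^{-1}\langle ku,v\rangle_Y
\end{equation*}
on $\mathcal V=\{u:u,\ \partial_xu,\ (1+x)^{-1}\nabla u\in L^2\}$. The last
term is an integral over $x=0$, and is controlled by
$\|u\|_Y^2\leqslant2\|u\|\|\partial_xu\|$. The form $e_\sigma$ is holomorphic
in $\Re\sigma>0$, and the eigenvalues of $\sigma G(\sigma x)$ have arguments
between $\pm\arg\sigma$. So if $\sigma$ stays in a compact subset of this half
plane and $E\ll0$, then $\Re\sigma(e_\sigma-E)$ is coercive on $\mathcal V$,
and $(-\Delta_\sigma-E)^{-1}$ exists and is holomorphic in $\sigma$.

We take $\sigma=\omega$ and insert a parameter $s\in[0,1]$. Put
$S_s=q_-+s(S-q_-)$ and $G_s=(1+\omega xS_s)^{-2}$, and let $P_s$ be the
operator associated with the form
\begin{equation*}
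p_s(u,v)=-\omega\langle\partial_xu,\partial_xv\rangle
+\langle G_s\nabla u,\nabla v\rangle+s\langle V(\omega x)u,v\rangle
+s\omega^{-1}\langle ku,v\rangle_Y
\end{equation*}
on $\mathcal V$. Thus $P_1=-\Delta_\omega$, while the variables separate in
$P_0$.

The next proposition is known for a contour that bends back to a small angle
at infinity \cite{SZ1}, \cite{J1}. For our straight contour the original
argument of Aguilar--Combes \cite{AC} and Balslev--Combes \cite{BC} applies.

\begin{prop}
\label{prop:scaling}
For $E\notin\omega^{-2}[0,\infty)$ the map $p_s-E:\mathcal V\to\mathcal V^*$
is Fredholm of index zero, and the spectrum of $P_s$ off this ray is discrete.
A number $\lambda$ with $|\arg\lambda|<\pi/3$ is a resonance if and only if
$\lambda^2$ is an eigenvalue of $P_1$, and $m_{\mathcal O}(\lambda)$ is its
algebraic multiplicity.
\end{prop}

\begin{proof}
Choose $\phi_\infty\in(\pi/6,7\pi/6)$ with $\Re(e^{i\phi_\infty}E)<0$. Let
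$\phi(x)$ be smooth and monotone, equal to $\pi/3$ for $x\leqslant x_0$ and to
$\phi_\infty$ for $x\geqslant x_0+1$. Then
$\Re(e^{i\phi}\omega^{-2})\geqslant c>0$. The eigenvalues of $G_s$ have
arguments in $[-2\pi/3,0]$, and $G_s=\omega^{-2}(xS_s)^{-2}+O(x^{-3})$ at
infinity. So for large $x_0$ we have $\Re(e^{i\phi}G_s)\geqslant c(1+x)^{-2}$
everywhere, and
\begin{equation*}
\Re(p_s-E)(u,e^{-i\phi}u)\geqslant
c\|u\|_{\mathcal V}^2-C\|u\|_{L^2(x<x_0+1)}^2 .
\end{equation*}
By the Lax--Milgram and Rellich theorems, $p_s-E$ is Fredholm of index zero.
It is invertible for $E\ll0$, when $\Re\omega(p_s-E)$ is coercive, so the
analytic Fredholm theorem gives discreteness.

Fix $N>0$. Let $\mathcal A$ be the span of the functions $e^{-ax}\varphi(y)$
with $a>N$ and $\varphi\in C^\infty(Y)$. By uniqueness for the Laplace
transform, $\mathcal A$ is dense in $e^{-Nx}L^2$ and $U_\omega\mathcal A$ is
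dense in $L^2$. For $f,g\in\mathcal A$ and large $\lambda\in i\mathbb R_+$,
the identity
\begin{equation}
\label{abc}
\int\big(J^{1/2}R(\lambda)J^{-1/2}f\big)\,g\,dx\,dy
=\int\big((-\Delta_\sigma-\lambda^2)^{-1}U_\sigma f\big)\,U_\sigma g\,dx\,dy
\end{equation}
holds for real $\sigma$ near $1$, hence by holomorphy for $\sigma=\omega$.

In the region $-\pi/3<\arg\lambda<2\pi/3$, $\Im\lambda>-N$, the resolvent is
meromorphic as a map $e^{-Nx}L^2\to e^{Nx}L^2$. Indeed, the free resolvent
$R_0$ and its gradient are holomorphic between such spaces, by the exponential
bounds on their kernels. If $\chi\in C_c^\infty(\mathbb R^n)$ equals $1$ near
$\overline{\mathcal O}$, then
\begin{equation*}
R=(1-\chi)R_0+R\,(\chi-[\Delta,\chi]R_0),\qquad
R=R_0(1-\chi)+(\chi+R_0[\Delta,\chi])R,
\end{equation*}
and substituting the second identity in the first leaves $R$ only between
compactly supported factors.

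So \eqref{abc}, with $\sigma=\omega$, continues to this region. By density,
$R(\lambda)$ and $(P_1-\lambda^2)^{-1}$ have the same poles there, and their
residues in the variable $\lambda^2$ have the same rank.
\end{proof}

\subsection{Rescaling and an energy estimate}
From now on $h>0$ is small, and all constants are independent of $h$ and $s$.
To study the eigenvalues $E$ of $P_s$ near $h^{-2}$ we put
\begin{equation}
\label{rescale}
\mathcal P=h^{4/3}P_s-h^{-2/3},\qquad z=h^{4/3}E-h^{-2/3},\qquad x=h^{2/3}t,
\end{equation}
and take norms in $L^2(dt\,dy)$. The form of $\mathcal P$ is
\begin{equation}
\label{form}
\mathfrak p(u,v)=-\omega\langle\partial_tu,\partial_tv\rangle
+h^{4/3}\langle G_s\nabla u,\nabla v\rangle-h^{-2/3}\langle u,v\rangle
+s\,\ell(u,v),
\end{equation}
where $\ell(u,v)=h^{4/3}\langle V(\omega x)u,v\rangle
+h^{2/3}\omega^{-1}\langle ku,v\rangle_Y$. The Robin coefficient enters only
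through $\ell$, and
\begin{equation}
\label{lower}
|\ell(u,v)|\leqslant Ch^{2/3}\|u\|_1\|v\|_1,\qquad
\|u\|_1^2:=\|u\|^2+\|\partial_tu\|^2 .
\end{equation}

\begin{lem}
\label{lem:energy}
The resolvent $X=(\mathcal P-i)^{-1}$ exists and is smooth in $s$. With
$\rho=x/(1+x)$,
\begin{equation*}
\|Xf\|_1\leqslant C\|f\|,\qquad
\|\rho^{1/2}Xf\|\leqslant Ch^{1/3}\|f\|,\qquad \|\partial_sX\|\leqslant C .
\end{equation*}
\end{lem}

\begin{proof}
For $\tau\geqslant0$ we have
$-\Im(1+\omega\tau)^{-2}=\frac{\sqrt3}2(2\tau+\tau^2)(1+\tau+\tau^2)^{-2}$.
Together with $|(1+\omega xS_s)^{-1}|\leqslant C(1+x)^{-1}$, this gives
\begin{equation}
\label{G}
-\Im G_s\geqslant\frac{c\rho}{(1+x)^2},\qquad
|G_s|\leqslant\frac C{(1+x)^2},\qquad
|\partial_sG_s|\leqslant\frac{C\rho}{(1+x)^2}.
\end{equation}
Let $\|u\|_e^2=\|u\|_1^2+h^{4/3}\|\rho^{1/2}(1+x)^{-1}\nabla u\|^2$. By
\eqref{form}--\eqref{G},
\begin{equation*}
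-\Im(\mathfrak p-i)(u,u)\geqslant c\|u\|_e^2 .
\end{equation*}
So $\mathfrak p-i$ is injective, hence invertible by Proposition
\ref{prop:scaling}, and $\|Xf\|_e+\|X^*f\|_e\leqslant C\|f\|$.

Let $u=Xf$. In the equation
$(\mathfrak p-i)(u,\rho u)=\langle f,\rho u\rangle$, every term other than
$h^{-2/3}\|\rho^{1/2}u\|^2$ is $O(\|u\|_e^2+\|f\|\|u\|)$. This is the second
estimate. Finally, $\mathfrak p:\mathcal V\to\mathcal V^*$ is smooth in $s$,
and \eqref{lower}, \eqref{G} give
\begin{equation*}
|\langle(\partial_sX)f,g\rangle|=|(\partial_s\mathfrak p)(Xf,X^*g)|
\leqslant C\|Xf\|_e\|X^*g\|_e\leqslant C\|f\|\|g\|.\qedhere
\end{equation*}
\end{proof}

\section{The model operator}
\label{sec:model}

\subsection{The Airy operator}
Let $D_t=-i\partial_t$. The Neumann realization of $D_t^2+t$ on $\mathbb R_+$
is self-adjoint, with simple eigenvalues $\zeta_j'$ and the orthogonal basis
of eigenfunctions $\Ai(t-\zeta_j')$, $j\geqslant1$. For finite combinations
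$u$ of these, integration by parts gives
$\|u\|_1^2\leqslant C\langle(D_t^2+t)u,u\rangle$ and, as in \cite{J2},
\begin{equation*}
\|(D_t^2+t)u\|^2=\|D_t^2u\|^2+\|tu\|^2+2\|t^{1/2}D_tu\|^2-|u(0)|^2 .
\end{equation*}
Since $|u(0)|\leqslant\|u\|_1$, it follows that on the whole domain
\begin{equation}
\label{airy}
\|D_t^2u\|+\|tu\|+\|u\|_1\leqslant C\|(D_t^2+t)u\| .
\end{equation}
By scaling, $D_t^2+2qt$ has the eigenvalues $(2q)^{2/3}\zeta_j'$ and satisfies
the same estimate, uniformly for $q\in[q_-,q_+]$. Put
\begin{equation*}
a_j=(2q_-)^{2/3}\zeta_j'=\tfrac4{\sqrt3}\kappa\zeta_j',\qquad
b_j=(2q_+)^{2/3}\zeta_j'=\tfrac4{\sqrt3}K\zeta_j' .
\end{equation*}
Condition \eqref{pinch} says that $b_{j_0}<a_{j_0+1}$. It implies
\begin{equation}
\label{gaps}
b_j<a_{j+1},\qquad0\leqslant j\leqslant j_0,
\end{equation}
because $b_0=0$ and $\theta_j=\zeta_{j+1}'/\zeta_j'$ decreases for
$j\geqslant1$. To see the latter, note that $w(\tau)=\Ai'(-\theta\tau)$ solves
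$(w'/\tau)'+\theta^3w=0$. Sturm's comparison of $\theta=\theta_j$ with
$\theta=1$ gives a zero of $\Ai'(-\theta_j\tau)$ in
$(\zeta_j',\zeta_{j+1}')$, so $\zeta_{j+2}'<\theta_j\zeta_{j+1}'$.

\subsection{A bounded curvature operator}
On $L^2(Y)$ let
\begin{equation*}
L=-h^2\Delta_Y,\qquad Q=-h^2\Div S_s\nabla .
\end{equation*}
The elliptic estimate for $\Delta_Y$ gives
\begin{equation}
\label{elliptic}
h^m\|w\|_{H^m(Y)}\leqslant C\|(1+L)w\|,\qquad m=0,1,2 .
\end{equation}
Expanding $G_s$ at $x=0$ suggests replacing $\mathcal P$ by
$h^{-2/3}(L-1)-\omega(D_t^2+2tQ)$. We also replace $Q$ by an operator that is
close to it where $L$ is close to $1$, and whose spectrum lies in $[q_-,q_+]$
with no error.

\begin{lem}
\label{lem:B}
Let $W=Q-q_-L$, $F=2(1+L)^{-1}$ and $B=q_-+FWF$. Then $B$ is self-adjoint,
$B-q_-$ is compact, and
\begin{equation*}
q_-\leqslant B\leqslant q_+,\qquad\|[L,B]\|\leqslant Ch,\qquad
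\|(Q-B)w\|\leqslant C\|(L-1)w\|+Ch\|w\| .
\end{equation*}
\end{lem}

\begin{proof}
By \eqref{elliptic}, $WF$ is uniformly bounded, and $F$ is compact. The bounds
on $B$ follow from $0\leqslant W\leqslant(q_+-q_-)L$ and
$FLF=4L(1+L)^{-2}\leqslant1$. Next, $[L,B]=F[L,W]F$, and $h^{-4}[L,W]$ is a
differential operator of order three that does not depend on $h$. So
\begin{equation*}
|\langle[L,B]w,w'\rangle|\leqslant Ch^4\|Fw\|_{H^2}\|Fw'\|_{H^1}
\leqslant Ch\|w\|\|w'\| .
\end{equation*}
Finally, $W-FWF=W(1-F)+(1-F)WF$ and $1-F=\frac12F(L-1)$, whence
\begin{equation*}
Q-B=\big(q_-+\tfrac12WF+\tfrac12FWF\big)(L-1)+\tfrac12[L,B].\qedhere
\end{equation*}
\end{proof}

\subsection{An almost normal operator}
On $L^2(\mathbb R_+\times Y)$ define
\begin{equation*}
\Lambda=h^{-2/3}(L-1),\qquad A=D_t^2+2tB,\qquad T=\Lambda-\omega A,
\end{equation*}
with the Neumann condition at $t=0$. In an orthonormal basis of eigenvectors
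of $B$, the operator $A$ is a direct sum of operators $D_t^2+2qt$ with
$q\in[q_-,q_+]$. Hence it is self-adjoint and
\begin{equation}
\label{specA}
\spec A\subset\bigcup_{j\geqslant1}[a_j,b_j].
\end{equation}

Let $\varphi_l$ be an orthonormal basis of $L^2(Y)$ with
$-\Delta_Y\varphi_l=\mu_l^2\varphi_l$, $\mu_l\geqslant0$. The operator
$Z=D_t^2+t+|\Lambda|$ is diagonal in the basis $\Ai(t-\zeta_j')\varphi_l(y)$
and has compact inverse. We give $T$ the domain $\mathcal D$ of $Z$, with
$\|v\|_{\mathcal D}=\|Zv\|$. By \eqref{airy}, this norm is uniformly
equivalent to $\|Av\|+\|\Lambda v\|$ and controls $\|tv\|+\|v\|_1$.

We write complex numbers as
\begin{equation*}
z=\beta-\omega\alpha,\qquad\alpha,\beta\in\mathbb R,\qquad
\text{so that }\ \alpha=-\tfrac2{\sqrt3}\Im z .
\end{equation*}

\begin{lem}
\label{lem:normal}
For $v\in\mathcal D$ and $z\in\mathbb C$,
\begin{equation}
\label{normal}
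\|(\Lambda-\beta)v\|^2+\|(A-\alpha)v\|^2
\leqslant2\|(T-z)v\|^2+Ch^{1/3}\|v\|_{\mathcal D}^2 .
\end{equation}
Moreover, $T$ has compact resolvent, $T^*=\Lambda-\bar\omega A$ with domain
$\mathcal D$, and $T^{-1}$, $(T-i)^{-1}$, $(T^*+i)^{-1}$ are uniformly bounded
from $L^2$ to $\mathcal D$.
\end{lem}

\begin{proof}
Put $v_1=(\Lambda-\beta)v$ and $v_2=(A-\alpha)v$. Then
\begin{equation*}
\|(T-z)v\|^2=\|v_1-\omega v_2\|^2\geqslant
\tfrac12\big(\|v_1\|^2+\|v_2\|^2\big)-\sqrt3\,|\Im\langle v_2,v_1\rangle| .
\end{equation*}
If $v$ is a finite combination of the basis vectors, Lemma \ref{lem:B} gives
\begin{equation*}
2|\Im\langle v_2,v_1\rangle|=|\langle[\Lambda,A]v,v\rangle|
=2h^{-2/3}|\langle[L,B]v,tv\rangle|\leqslant Ch^{1/3}\|v\|_{\mathcal D}^2 .
\end{equation*}
Such $v$ are dense in $\mathcal D$, so \eqref{normal} follows.

Taking $z=0$ we get $\|v\|_{\mathcal D}\leqslant C\|Tv\|$ for small $h$. For
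$s=0$ we have $B=q_-$, so $T$ is diagonal and maps $\mathcal D$ onto $L^2$.
Since $T$ is affine in $s$, the method of continuity shows that it is onto for
all $s$. The same argument applies to $\Lambda-\bar\omega A$, which is
therefore the adjoint of $T$. The resolvent is compact because $Z^{-1}$ is.
Lastly, $A\geqslant0$ gives $\|v\|\leqslant\|(T-i)v\|$, hence
$\|v\|_{\mathcal D}\leqslant C\|(T-i)v\|$, and likewise for $T^*+i$.
\end{proof}

We can now locate the spectrum of $T$.

\begin{prop}
\label{prop:temple}
Assume \eqref{pinch}. For every $C_0$ there is $C_1$ with the following
property. If $0\leqslant j\leqslant j_0$, $|z|\leqslant C_0$ and
\begin{equation*}
d:=\min(\alpha-b_j,\,a_{j+1}-\alpha)\geqslant C_1h^{1/3},
\end{equation*}
then $T-z$ is invertible and $\|(T-z)^{-1}\|\leqslant C_1/d$.
\end{prop}

\begin{proof}
Let $v\in\mathcal D$, $\|v\|=1$ and $\delta=\|(T-z)v\|$. Suppose first that
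$\delta\leqslant1$. Then $\|v\|_{\mathcal D}\leqslant C\|Tv\|\leqslant C$.
From $\Im\langle(T-z)v,v\rangle=-\frac{\sqrt3}2\langle(A-\alpha)v,v\rangle$
and from \eqref{normal},
\begin{equation*}
|\langle(A-\alpha)v,v\rangle|\leqslant\tfrac2{\sqrt3}\delta,\qquad
\|(A-\alpha)v\|^2\leqslant2\delta^2+Ch^{1/3}.
\end{equation*}
By \eqref{specA}, $A$ has no spectrum in $(b_j,a_{j+1})$. The spectral theorem
then gives Temple's inequality:
\begin{align*}
0&\leqslant\langle(A-b_j)v,(A-a_{j+1})v\rangle\\
&=\|(A-\alpha)v\|^2+(2\alpha-b_j-a_{j+1})\langle(A-\alpha)v,v\rangle
-(\alpha-b_j)(a_{j+1}-\alpha).
\end{align*}
The last product is at least $d(a_{j+1}-b_j)/2$. By \eqref{gaps} we conclude
that
\begin{equation*}
d\leqslant\tfrac12C_1(\delta+h^{1/3})
\end{equation*}
for a suitable $C_1$. As $d$ is bounded, we may choose $C_1$ so that this also
holds when $\delta>1$. If $d\geqslant C_1h^{1/3}$ we get
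$\delta\geqslant d/C_1$. This suffices, since $T$ has compact resolvent.
\end{proof}

\section{Comparison with the model}
\label{sec:compare}

The difference between $\mathcal P$ and $T$ is essentially $\rho$ times an
operator bounded on $\mathcal D$, and by Lemma \ref{lem:energy} the factor
$\rho$ gains $h^{1/3}$. No localization is needed.

\begin{prop}
\label{prop:compare}
We have $\|(\mathcal P-i)^{-1}-(T-i)^{-1}\|\leqslant Ch^{1/3}$.
\end{prop}

\begin{proof}
Let $f,g\in L^2$, $u=(\mathcal P-i)^{-1}f$ and $v=(T^*+i)^{-1}g$. Then
$v\in\mathcal D\subset\mathcal V$ and $\partial_tv|_{t=0}=0$. Integrating by
parts in \eqref{form},
\begin{equation}
\label{diff}
\begin{split}
\langle(T-i)^{-1}f-(\mathcal P-i)^{-1}f,g\rangle
&=\langle f,v\rangle-\langle u,g\rangle
=\mathfrak p(u,v)-\langle u,T^*v\rangle\\
&=h^{-2/3}\langle u,\mathcal E_xv\rangle+s\,\ell(u,v),
\end{split}
\end{equation}
where $\mathcal E_x=-h^2\Div G_s^*\nabla-L+2\bar\omega xB$ acts on $Y$ for
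each $x$. We claim that for $w\in H^2(Y)$,
\begin{equation}
\label{error}
\|\mathcal E_xw\|\leqslant C\rho(x)\big(\|(L-1)w\|+(x+h)\|w\|\big).
\end{equation}
For $x\geqslant1$ we have $\rho\geqslant\frac12$ and $G_s^*$ is bounded in
$C^1(Y)$, so by \eqref{elliptic} each term of $\mathcal E_x$ obeys this bound.
For $x\leqslant1$ we have $G_s^*=1-2\bar\omega xS_s+O(x^2)$ in $C^1(Y)$, so
\begin{equation*}
\|\mathcal E_xw\|\leqslant2x\|(Q-B)w\|+Cx^2\|(1+L)w\|,
\end{equation*}
and \eqref{error} follows from Lemma \ref{lem:B}.

Since $x=h^{2/3}t$, \eqref{error} gives
$h^{-2/3}\|\rho^{-1}\mathcal E_xv\|\leqslant C\|v\|_{\mathcal D}$. By
\eqref{lower} and Lemmas \ref{lem:energy} and \ref{lem:normal}, the modulus of
\eqref{diff} is at most
\begin{equation*}
C\big(\|\rho u\|+h^{2/3}\|u\|_1\big)\|v\|_{\mathcal D}
\leqslant Ch^{1/3}\|f\|\|g\|.\qedhere
\end{equation*}
\end{proof}

\begin{lem}
\label{lem:transfer}
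For every $C_0$ there is $c_0>0$ such that if $|z|\leqslant C_0$ and
$\|(T-z)^{-1}\|\leqslant c_0h^{-1/3}$, then $z$ is not an eigenvalue of
$\mathcal P$ and
\begin{equation*}
\|(1-(z-i)X)^{-1}\|\leqslant C\big(1+\|(T-z)^{-1}\|\big).
\end{equation*}
\end{lem}

\begin{proof}
The operator $1-(z-i)(T-i)^{-1}$ has the inverse $1+(z-i)(T-z)^{-1}$. By
Proposition \ref{prop:compare} it differs from $1-(z-i)X$ by $O(h^{1/3})$, so
a Neumann series inverts the latter with the stated bound. If
$\mathcal Pu=zu$, then $(1-(z-i)X)u=0$, so $u=0$.
\end{proof}

\section{Proofs of the theorems}
\label{sec:proof}

\subsection{Resonance-free bands}
We prove Theorem \ref{thm:bands}. Let $\lambda$ satisfy \eqref{free} with $C$
large, and put $s=1$, $h=1/\Re\lambda$ and $\tau=-h^{1/3}\Im\lambda$. Under
\eqref{rescale}, $E=\lambda^2$ corresponds to
\begin{equation*}
z=-2i\tau-h^{2/3}\tau^2,\qquad\alpha=\tfrac4{\sqrt3}\tau .
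\end{equation*}
Since $0\leqslant\tau\leqslant\kappa\zeta'_{j_0+1}$, we have
$|z|\leqslant C_0$ with $C_0$ independent of $C$. By \eqref{free},
\begin{equation*}
b_j+Ch^{1/3}\leqslant\alpha\leqslant a_{j+1}-Ch^{1/3}.
\end{equation*}
Proposition \ref{prop:temple} gives
$\|(T-z)^{-1}\|\leqslant(C_1/C)h^{-1/3}\leqslant c_0h^{-1/3}$. By Lemma
\ref{lem:transfer}, $\lambda^2$ is not an eigenvalue of $P_1$, and by
Proposition \ref{prop:scaling}, $\lambda$ is not a resonance. \qed

\subsection{Weyl's law in a band}
We use three classical facts.

\smallskip
(a) Weyl's law on the closed manifold $Y$ \cite{H}:
$\#\{l:\mu_l\leqslant r\}=c_Yr^{n-1}+O(r^{n-2})$.

(b) The Weinstein--Aronszajn formula \cite[IV, \S6]{K2}: if $X$, $X'$ are
bounded operators, $X-X'$ has finite rank and $\xi_0\notin\spec X'$, then the
order of vanishing of $\det\big((\xi-X)(\xi-X')^{-1}\big)$ at $\xi_0$ is the
algebraic multiplicity of $\xi_0$ as an eigenvalue of $X$.

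(c) Jensen's inequality and Landau's lemma \cite[\S3.9, Lemma $\alpha$]{Ti}:
let $f$ be holomorphic with $|f|<e^M|f(z_0)|$ in $|z-z_0|\leqslant4\varrho$,
where $M>1$. Then $f$ has $O(M)$ zeros $w_m$ in $|z-z_0|\leqslant2\varrho$,
and $f'/f=\sum_m(z-w_m)^{-1}+O(M/\varrho)$ in $|z-z_0|\leqslant\varrho$. In
particular, $\arg f$ changes by $O(M)$ along any zero-free segment in the last
disc.
\smallskip

Fix $1\leqslant j\leqslant j_0$ and numbers $c_\pm$ with
\begin{equation*}
2K\zeta_{j-1}'<c_-<2\kappa\zeta_j',\qquad2K\zeta_j'<c_+<2\kappa\zeta_{j+1}' .
\end{equation*}
At the points $z_\pm=-ic_\pm$, Proposition \ref{prop:temple} applies with $d$
independent of $h$. So by Lemma \ref{lem:transfer},
\begin{equation}
\label{ends}
\|(1-(z_\pm-i)X)^{-1}\|\leqslant C .
\end{equation}
Fix a large $r_0$ and let
\begin{equation*}
\Omega=\{E:\Re E\geqslant r_0^2,\ \
c_-(\Re E)^{2/3}\leqslant-\Im E\leqslant c_+(\Re E)^{2/3}\}.
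\end{equation*}
In the variable $z$ of \eqref{rescale}, the last two inequalities read
\begin{equation}
\label{strip}
c_-(1+h^{2/3}\Re z)^{2/3}\leqslant-\Im z\leqslant c_+(1+h^{2/3}\Re z)^{2/3}.
\end{equation}
Using \eqref{ends} with $h=(\Re E)^{-1/2}$, we see that no $P_s$ has an
eigenvalue $E$ on the two curved sides of $\Omega$. Let $N_s(r)$ be the number
of eigenvalues of $P_s$ in $\Omega$ with $\Re E\leqslant r^2$, counted with
algebraic multiplicity. We compute $N_0(r)$ and then compare it with $N_1(r)$.

\begin{lem}
\label{lem:N0}
We have $N_0(r)=c_Yr^{n-1}+O(r^{n-5/3})$.
\end{lem}

\begin{proof}
For $s=0$, the operators $P_0$ and $T$ are the direct sums of their
restrictions $P^{(l)}$ and $T^{(l)}$ to $L^2(\mathbb R_+)\otimes\varphi_l$.
Proposition \ref{prop:compare}, and hence Lemma \ref{lem:transfer}, holds on
each summand. The operator $T^{(l)}$ is normal, with simple eigenvalues
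$\Lambda_l-\omega a_m$, $m\geqslant1$, where
$\Lambda_l=h^{4/3}\mu_l^2-h^{-2/3}$.

Let $E\in\Omega$ be an eigenvalue of $P^{(l)}$ and take $h=(\Re E)^{-1/2}$.
Then $|z|\leqslant c_+$, and by Lemma \ref{lem:transfer}, $z$ is within
distance $1$ of some $\Lambda_l-\omega a_m$. This forces
$|\Lambda_l|\leqslant C$, so $|E-\mu_l^2|\leqslant C(\Re E)^{2/3}$. Thus each
$P^{(l)}$ has finitely many eigenvalues in $\Omega$, and for large $l$ they
satisfy $|E-\mu_l^2|\leqslant C\mu_l^{4/3}$.

Now take $h=1/\mu_l$ instead. These eigenvalues then correspond to $z$ in a
fixed disc, and $T^{(l)}=-\omega(D_t^2+2q_-t)$ does not depend on $l$. By
Proposition \ref{prop:compare}, the rescaled $P^{(l)}$ converges to this
operator in the norm resolvent sense as $l\to\infty$. So on bounded sets its
eigenvalues converge, with multiplicity, to the points $-\omega a_m$. The
region \eqref{strip} converges to the strip
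$c_-\leqslant-\Im z\leqslant c_+$, which contains $-\omega a_j$ in its
interior and contains no other $-\omega a_m$. Hence for large $l$ the operator
$P^{(l)}$ has exactly one eigenvalue $E_l$ in $\Omega$, and
\begin{equation}
\label{El}
E_l=\mu_l^2-(\omega a_j+o(1))\mu_l^{4/3},\qquad
(\Re E_l)^{1/2}=\mu_l-(\tfrac14a_j+o(1))\mu_l^{1/3}.
\end{equation}
The lemma follows from (a).
\end{proof}

As $s$ varies, eigenvalues can leave $\Omega\cap\{\Re E\leqslant r^2\}$ only
through its two ends. We count them with the following determinant.

\begin{lem}
\label{lem:det}
Let $r=1/h\geqslant r_0$ and $M=r^{n-5/3}$. There is a function
$\Theta_r(s,z)$, smooth in $s$ and holomorphic in
$|z-z_-|\leqslant4(c_++1)$, whose zeros in $z$ are the eigenvalues of
$\mathcal P$ with their multiplicities, and such that
\begin{equation*}
|\Theta_r(s,z)|\leqslant e^{CM},\qquad
|\Theta_r(s,z_\pm)|\geqslant e^{-CM},\qquad
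|\partial_s\log\Theta_r(s,z_\pm)|\leqslant CM .
\end{equation*}
\end{lem}

\begin{proof}
Let $\Pi$ be the spectral projection of $Z$ on $[0,m]$. By Lemma
\ref{lem:normal} and Proposition \ref{prop:compare},
$\|(1-\Pi)X\|\leqslant C/m+Ch^{1/3}$. As $r_0$ is large, we can fix $m$ so
that $\|(z-i)(1-\Pi)X\|\leqslant\frac12$ on the disc. The range of $\Pi$
involves a bounded number of Airy functions, and only those $\varphi_l$ with
$|\mu_l-r|\leqslant mr^{1/3}$. So $\rank\Pi\leqslant CM$ by (a). Put
$\Theta_r=\det\Xi$, where
\begin{align*}
\Xi&=\big(1-(z-i)X\big)\big(1-(z-i)(1-\Pi)X\big)^{-1}\\
&=1-(z-i)\Pi X\big(1-(z-i)(1-\Pi)X\big)^{-1}.
\end{align*}
The statement about zeros is (b) with $\xi=(z-i)^{-1}$. By Lemma
\ref{lem:energy}, $\Xi-1$ and $\partial_s\Xi$ have norm $O(1)$, and their rank
is $O(M)$. By \eqref{ends}, the same is true of $\Xi^{-1}-1$ at $z_\pm$. The
three estimates follow, the last from
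$\partial_s\log\Theta_r=\tr(\Xi^{-1}\partial_s\Xi)$.
\end{proof}

\begin{lem}
\label{lem:flux}
We have $N_1(r)-N_0(r)=O(r^{n-5/3})$.
\end{lem}

\begin{proof}
By a \emph{cut at $r$} we mean a path which, in the variable $z$ with $h=1/r$,
consists of two segments going from $z_+$ to $\xi+\frac12(z_++z_-)$ and then
to $z_-$, for some $\xi\in[0,1]$. By \eqref{strip}, it crosses $\Omega$ from
the lower side to the upper side. Distinct cuts at $r$ meet only at their
endpoints, so for each $s$ all but finitely many of them avoid the spectrum of
$P_s$.

Let $r\geqslant2r_0$ and $M=r^{n-5/3}$. Given $s$, choose such cuts $\gamma_0$
at $r_0$ and $\gamma$ at $r$. Let $N_s(\gamma_0,\gamma)$ be the number of
eigenvalues of $P_s$ in $\Omega$ between them, and put
\begin{equation*}
\Phi(s)=N_s(\gamma_0,\gamma)-\frac1{2\pi}\var_\gamma\arg\Theta_r(s,\cdot)
+\frac1{2\pi}\var_{\gamma_0}\arg\Theta_{r_0}(s,\cdot),
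\end{equation*}
where $\var$ denotes the increment along a path. By the argument principle,
$\Phi(s)$ does not depend on the choice of the cuts.

Apply (c) with $z_0=z_-$ and $\varrho=c_++1$, using Lemma \ref{lem:det}. Both
increments are $O(M)$. So is $N_s(\gamma_0,\gamma)-N_s(r)$, which involves
only zeros of $\Theta_r$ and $\Theta_{r_0}$ in $|z-z_-|\leqslant\varrho$.
Hence
\begin{equation*}
\Phi(s)=N_s(r)+O(M).
\end{equation*}

Near any given value of $s$ we can keep the same cuts. Then
$N_s(\gamma_0,\gamma)$ is constant, being the rank of a Riesz projection that
depends continuously on $s$. The derivative in $s$ of each increment is the
difference of the values of $\Im\partial_s\log\Theta$ at the two endpoints,
which is $O(M)$ by Lemma \ref{lem:det}. So $\Phi$ is differentiable on $[0,1]$
with $|\Phi'|\leqslant CM$, and $\Phi(1)-\Phi(0)=O(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
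Let $\tau=-\Im\lambda/(\Re\lambda)^{1/3}$ and $E=\lambda^2$. If $\lambda$ lies
in the $j$-th band, or if $E\in\Omega$, then $\tau$ stays bounded as
$\Re\lambda\to\infty$, and
\begin{equation*}
-\Im E/(\Re E)^{2/3}=2\tau+o(1),\qquad(\Re E)^{1/2}=|\lambda|+o(1).
\end{equation*}
By Theorem \ref{thm:bands} and the choice of $c_\pm$, a resonance with large
real part therefore lies in the $j$-th band if and only if $E\in\Omega$. By
Proposition \ref{prop:scaling}, the sum in Theorem \ref{thm:weyl} lies between
$N_1(r-1)-O(1)$ and $N_1(r+1)+O(1)$. Lemmas \ref{lem:N0} and \ref{lem:flux}
complete the proof.
\end{proof}

For a ball with constant $\eta$ the variables separate in $P_1$ itself, and
the proof of Lemma \ref{lem:N0} gives \eqref{El} for its eigenvalues. By (a),
the counting function of the $j$-th band is then
\begin{equation*}
c_Yr^{n-1}+\big(\tfrac14(n-1)a_jc_Y+o(1)\big)r^{n-5/3}.
\end{equation*}
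So the exponent in Theorem \ref{thm:weyl} is optimal. In particular, the
remainder $O(r^{n-2})$ mentioned for the ball in \cite{J2} can hold only after
this second term has been subtracted.

\end{document}
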